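\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Gb}{\overline\Gamma}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[The homogeneous $k$-Hessian equation]{The homogeneous $k$-Hessian equation in a punctured domain: optimal conditions on the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Ma and Zhang proved that the homogeneous $k$-Hessian equation with one pole has a $C^{1,1}$ solution in every smooth, strictly $(k-1)$-convex bounded domain. For $2\le k\le n-1$ we remove both smoothness and strictness. In an arbitrary bounded domain the problem is solvable if and only if the domain is $(k-1)$-convex in the barrier sense. Away from the pole the solution is then locally $C^{1,1}$, and it is $C^{0,1-1/k}$ up to the boundary. The constants depend on the domain only through an inner and an outer radius, and the blow-up rates of the first and second derivatives are optimal even among smooth domains. The main tool is a subsolution built from the Kulkarni--Pinkall metric. We also prove $C^{1,1}$ regularity up to every strictly $(k-1)$-convex part of the boundary with Dini continuous curvature, and show that the Dini condition cannot be weakened.
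\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $S_k(\lambda)$ be the $k$-th elementary symmetric function and let $\Gamma_k=\{S_1>0,\dots,S_k>0\}$. We apply both notations to symmetric matrices through their eigenvalues. A $C^2$ function is \emph{admissible} if its Hessian lies in $\Gamma_k$. An upper semicontinuous function is \emph{$k$-convex} if every $C^2$ function touching it from above has Hessian in $\Gb_k$ at the point of contact.

The Dirichlet problem for $S_k(D^2u)=f>0$ was solved by Caffarelli--Nirenberg--Spruck \cite{CNS} in smooth strictly $(k-1)$-convex domains, and by B.~Guan \cite{G1,G2} in the presence of a subsolution. For the degenerate equation, Ivochkina--Trudinger--Wang \cite{ITW} gave a new proof of Krylov's $C^{1,1}$ estimate in strictly $(k-1)$-convex $C^{3,1}$ domains. Chou--Wang \cite{CW} proved an interior estimate of Pogorelov type. The potential theory of $S_k$ is due to Trudinger--Wang \cite{TW} and Labutin \cite{La}.

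The fundamental solution is $G(x)=g(|x|)$, where
\[
g(s)=-s^{2-\frac nk}\ \text{ if }k<\tfrac n2,\qquad g(s)=\log s\ \text{ if }k=\tfrac n2,\qquad g(s)=s^{2-\frac nk}\ \text{ if }k>\tfrac n2 .
\]
Given a bounded domain $\Omega\subset\R^n$ containing $0$, we look for a $k$-convex viscosity solution $u\in C(\overline\Omega\setminus\{0\})$ of
\begin{equation}\label{P}
\begin{cases}
S_k(D^2u)=0&\text{in }\Omega\setminus\{0\},\\
u=0&\text{on }\p\Omega,\\
u=G+O(1)&\text{as }x\to0,\text{ if }k\le\frac n2,\\
u\to-1&\text{as }x\to0,\text{ if }k>\frac n2.
\end{cases}
\end{equation}
Up to additive constants, these are the three problems of Gao--Ma--Zhang \cite{GMZ}. For smooth strictly $(k-1)$-convex $\Omega$ they obtained a unique solution in $C^{1,1}(\overline\Omega\setminus\{0\})$, with scale invariant estimates at the pole. (Their statement for $k>\frac n2$ also assumes convexity.) Zhang--Zhou \cite{ZZ} recently showed that the solution is smooth when $\Omega$ is smooth and uniformly convex. The complex analogue is treated in \cite{GMYZ}.

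Less is known without strictness or smoothness. For $k>\frac n2$, Gehring \cite{Ge} constructed a continuous Green function in every domain with a bounded $k$-convex exhaustion function. He also announced that weakly $(k-1)$-convex $C^2$ domains, and their increasing unions, have such exhaustions. Hu--Jiao \cite{HJ} used a $k$-convex function $-d^\alpha$, where $d$ is the distance to the boundary, to prove a uniform boundary estimate on the way to a Liouville theorem.

\subsection{Main results}
Throughout, $2\le k\le n-1$ and $d(x)=\operatorname{dist}(x,\p\Omega)$.

\begin{definition}\label{def}
An open set $\Omega$ is \emph{$(k-1)$-convex} if the following holds at every $y\in\p\Omega$. Whenever $\varphi$ is $C^2$, $\varphi(y)=0$, $D\varphi(y)\ne0$ and $\{\varphi>0\}\subset\Omega$ near $y$, the restriction of $-D^2\varphi(y)$ to $D\varphi(y)^\perp$ lies in $\Gb_{k-1}$.
\end{definition}

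No regularity of $\p\Omega$ is assumed. For a $C^2$ boundary the definition says that the principal curvatures lie in the closed cone $\Gb_{k-1}$.

\subsubsection{Arbitrary bounded domains}

\begin{theorem}\label{main}
Let $\Omega$ be any domain with $B_{r_0}\subset\Omega\subset B_{R_0}$. Problem \eqref{P} has a solution if and only if $\Omega$ is $(k-1)$-convex. The solution is unique, and
\[
u\in C^{1,1}_{loc}(\Omega\setminus\{0\})\cap C^{0,1-\frac1k}(\overline\Omega\setminus B_{r_0/2}).
\]
There is a constant $C=C(n,k,r_0,R_0)$ such that in $B_{r_0/2}\setminus\{0\}$
\begin{equation}\label{estpole}
|Du|\le C|x|^{1-\frac nk},\qquad |D^2u|\le C|x|^{-\frac nk},
\end{equation}
and in $\Omega\setminus B_{r_0/2}$
\begin{equation}\label{estbd}
0<-u\le Cd^{1-\frac1k},\qquad |Du|\le Cd^{-\frac1k},\qquad |D^2u|\le C|u|^{-\frac{k+1}{k-1}} .
\end{equation}
\end{theorem}

The range of $k$ cannot be enlarged. For $k=1$ solvability is decided by Wiener's criterion. For $k=n$ the function $u+1$ is the gauge of the convex set $\Omega$, which is not $C^1$ if $\Omega$ is a polytope.

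The solvability criterion alone is close to \cite{Ge,HJ}. The main point of Theorem \ref{main} is the regularity with the exact exponents in \eqref{estbd}. These come from the function
\begin{equation}\label{h}
h(x)=\max\Big\{\frac{R^2-|x-c|^2}{2R}:\ B_R(c)\subset\Omega\Big\},\qquad x\in\Omega .
\end{equation}
Its reciprocal is the density of the metric of Kulkarni--Pinkall \cite{KP}. Clearly $h$ is $1$-Lipschitz and $\frac d2\le h\le d$.

\begin{theorem}\label{barrier}
If $\Omega$ is bounded and $(k-1)$-convex, then $-h^{1-\frac1k}$ is $k$-convex in $\Omega$.
\end{theorem}

So the real analogue of the Diederich--Forn\ae ss exponent \cite{DF} is never smaller than $1-\frac1k$. One cannot replace $h$ by $d$ here; see Remark \ref{rem}.

\subsubsection{Regularity up to the boundary}
A \emph{modulus} is a continuous, concave, nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. It is \emph{Dini} if $\int_0^1\omega(s)s^{-1}ds<\infty$. We write $C^{2,\omega}$ for the functions whose second derivatives have modulus of continuity $O(\omega)$.

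\begin{theorem}\label{dini}
Let $u$ solve \eqref{P}. Suppose that near $x_0\in\p\Omega$ the domain is of class $C^{2,\omega}$ with $\omega$ Dini, and that the principal curvatures at $x_0$ lie in $\Gamma_{k-1}$. Then $u$ is $C^{1,1}$ up to the boundary near $x_0$. In particular, in a strictly $(k-1)$-convex $C^{2,\omega}$ domain, \eqref{estpole} holds in all of $\Omega\setminus\{0\}$ with $C=C(n,k,\Omega)$.
\end{theorem}

Both results are sharp.

\begin{theorem}\label{sharp}
\begin{enumerate}[(i)]
\item For every $\gamma\in(1-\frac1k,1)$ there is a smooth bounded $(k-1)$-convex domain in which $-u\ge cd^\gamma$, $c>0$, along an inner normal segment at some boundary point. None of the three exponents in \eqref{estbd} can be improved, even for smooth domains and with $C$ depending on $\Omega$.
\item For every modulus $\omega$ that is not Dini there is a uniformly convex $C^{2,\omega}$ domain in which $u$ is not $C^{1,1}$ up to the boundary.
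\end{enumerate}
\end{theorem}

\textbf{Organization of this paper.} Section 2 proves Theorem \ref{barrier}. Section 3 contains the estimates for the approximating equation. Theorems \ref{main} and \ref{dini} are proved in Section 4, and Theorem \ref{sharp} in Section 5.

\section{Construction of the subsolution}

We use the following standard facts \cite{CNS,TW,W}. The cone $\Gb_k$ is convex and contains the nonnegative matrices. The restriction of $A\in\Gb_k$ to a hyperplane lies in $\Gb_{k-1}$, and $S_k^{ij}(A)B_{ij}\ge0$ for $A,B\in\Gb_k$. The functions $S_j^{1/j}$ and $S_j/S_{j-1}$ are concave in $\Gamma_j$. If $\lambda\in\Gamma_k$ has largest entry $\lambda_1$, then
\[
|\lambda|\le S_1(\lambda),\qquad S_{k-2}(\lambda|ij)>0,\qquad \lambda_1S_{k-1}(\lambda|1)\ge\tfrac knS_k(\lambda).
\]
Finally, $k$-convex functions are subharmonic, and $k$-convexity is preserved by sums, maxima, mollification and locally uniform limits.

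\subsection{An algebraic lemma}

\begin{lemma}\label{alg}
Let $\mu\in\R^{n-1}$ and $t>0$. If $(\mu_i-t\mu_i^2)_i\in\Gb_{k-1}$, then $\big(\mu,\frac1{kt}\big)\in\Gb_k$.
\end{lemma}

\begin{proof}
Decrease $t$ slightly and then add a much smaller positive number to each $\mu_i$. This increases every $\mu_i-t\mu_i^2$. So we may assume that $(\mu_i-t\mu_i^2)_i$, and hence $\mu$, lies in $\Gamma_{k-1}$. There $Q=S_{k-1}/S_{k-2}$ is positive, concave and homogeneous of degree one. Therefore $\sum Q_i(\mu)(\mu_i-t\mu_i^2)>0$. Since $\sum\mu_i^2\p_iS_j=S_1S_j-(j+1)S_{j+1}$, division by $Q(\mu)$ gives
\[
1>t\Big((k-1)\frac{S_{k-1}}{S_{k-2}}-k\frac{S_k}{S_{k-1}}\Big)(\mu)>-kt\frac{S_k(\mu)}{S_{k-1}(\mu)} .
\]
Thus $S_k(\mu,\frac1{kt})>0$. As $(\mu,\frac1{kt})\in\Gamma_{k-1}$, the lemma follows.
\end{proof}

\subsection{Reduction to smooth domains}

\begin{lemma}\label{exh}
If $\Omega$ is bounded and $(k-1)$-convex, then $1/d$ is $k$-convex. Consequently there are smooth $(k-1)$-convex open sets $\Omega_j$ with $\{d\ge\frac1j\}\subset\Omega_j\Subset\Omega$.
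\end{lemma}

\begin{proof}
Let $\phi\in C^2$ touch $d$ from below at $x_0$. After a similarity, $x_0=e_n$ and the origin is a nearest boundary point. Write $\xi=(\xi',\xi_n)$ and $N=-D^2\phi(x_0)$. Since $\phi\le|x|$, we have $D\phi(x_0)=e_n$ and $N\xi\cdot\xi+|\xi'|^2\ge0$. Subtracting a small multiple of $|x-x_0|^2$ from $\phi$, we may assume that this form is positive definite. We must show that
\[
D^2(1/\phi)(x_0)=N+2e_n\otimes e_n\in\Gb_k .
\]

Define a symmetric matrix $\kappa<I$ on $\R^{n-1}$ by
\[
\kappa\eta\cdot\eta=\min_{\xi\in\R^n}\big(|\eta-\xi'|^2+N\xi\cdot\xi\big).
\]
The minimizer $\xi=\Xi\eta$ is linear in $\eta$. The function
\[
\varphi(y)=\phi(e_n+\Xi y')-|e_n+\Xi y'-y|=y_n-\tfrac12\kappa y'\cdot y'+o(|y|^2)
\]
satisfies $\{\varphi>0\}\subset\Omega$ near the origin, because $\phi\le d$. Hence $\kappa\in\Gb_{k-1}$. Moreover
\[
N\xi\cdot\xi\ge\max_\eta\big(\kappa\eta\cdot\eta-|\eta-\xi'|^2\big)=\kappa(I-\kappa)^{-1}\xi'\cdot\xi'.
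\]
Put $\mu_i=\min\{\frac{\kappa_i}{1-\kappa_i},2\}$. Then $\mu_i-\frac14\mu_i^2\ge\kappa_i$, so $(\mu,\frac4k)\in\Gb_k$ by Lemma \ref{alg}. Since $\frac4k\le2$, the first claim follows. For $\Omega_j$ take a regular sublevel set of a sufficiently fine mollification of $1/d$.
\end{proof}

If $B_R(c)\subset\Omega$, then $B_{R-1/j}(c)\subset\Omega_j$. So the functions \eqref{h} of the sets $\Omega_j$ converge to $h$ locally uniformly. It is therefore enough to prove Theorem \ref{barrier} for smooth bounded open sets, and we assume smoothness in the rest of this section.

\subsection{A second order expansion of $h$}
Let $\mathcal Q$ be the space of polynomials $f$ with $D^2f=-\lambda_fI$, $\lambda_f\in\R$. For $f,p\in\mathcal Q$ the function
\[
\langle f,p\rangle=Df\cdot Dp+\lambda_fp+\lambda_pf
\]
has zero gradient, so it is a number. The \emph{ball functions} $\frac{R^2-|x-c|^2}{2R}$ are exactly the $p\in\mathcal Q$ with $\lambda_p>0$ and $\langle p,p\rangle=1$. The next lemma is a form of the description of extremal balls in \cite{KP}.

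\begin{lemma}\label{KKT}
For $x_0\in\Omega$ the maximum $h_0=h(x_0)$ in \eqref{h} is attained by exactly one ball function $p_0$. There are finitely many $y_i\in\p\Omega$ with $p_0(y_i)=0$, and numbers $t_i>0$, such that
\begin{equation}\label{rep}
f(x_0)=\sum t_if(y_i)+h_0\langle f,p_0\rangle\qquad\text{for all }f\in\mathcal Q .
\end{equation}
\end{lemma}

\begin{proof}
Move $x_0$ to the origin and put $y^*=y/|y|^2$. For $f\in\mathcal Q$,
\begin{equation}\label{inv}
|y|^{-2}f(y)=f(0)|y^*|^2+Df(0)\cdot y^*-\tfrac12\lambda_f .
\end{equation}
So if $p$ is a ball function with $p(0)>0$, then $p(y)\le0$ exactly when $y^*$ lies in the closed ball with center $-\frac{Dp(0)}{2p(0)}$ and radius $\frac1{2p(0)}$. Every closed ball with the origin in its interior arises in this way.

Hence a maximizer $p_0$ corresponds to the smallest closed ball containing the compact set $\{y^*:y\notin\Omega\}\cup\{0\}$. That ball is unique, and its center is a convex combination $\sum\tau_iy_i^*$, $\tau_i>0$, of contact points. If $f(0)=0$, then \eqref{inv} gives
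\[
\sum\tau_i|y_i|^{-2}f(y_i)=-\frac{\langle f,p_0\rangle}{2h_0}.
\]
This is \eqref{rep} with $t_i=2h_0^2\tau_i|y_i|^{-2}$. Since \eqref{rep} also holds for $f=p_0$, it holds on all of $\mathcal Q$.
\end{proof}

By scaling we assume that the ball of $p_0$ has radius $1$. Then $e=Dp_0(x_0)$ satisfies $|e|^2=1-2h_0$. Taking $f=1$ in \eqref{rep} shows that the numbers $\theta_i=t_i/(1-h_0)$ have sum $1$.

Let $\pi_i$ be the orthogonal projection onto the tangent space of $\p\Omega$ at $y_i$, and let $\kappa^i$ be the second fundamental form there. The ball touches from inside, so $\kappa^i\le I$. Put
\[
\mu^i=(1-h_0)\kappa^i(I-h_0\kappa^i)^{-1}\le I .
\]

\begin{lemma}\label{expand}
There are symmetric $n\times n$ matrices $N_i$, whose eigenvalues are $1$ and the eigenvalues of $\mu^i$, such that
\[
h(x_0+\xi)\le h_0+e\cdot\xi-\tfrac12\sum\theta_iN_i\xi\cdot\xi+o(|\xi|^2).
\]
\end{lemma}

\begin{proof}
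Let $p$ be the maximizer at $x_0+\xi$ and let $f=p-p_0$. Then $f(x_0+\xi)\ge0$. By compactness and the uniqueness of $p_0$, we have $f\to0$ in $\mathcal Q$ as $\xi\to0$. Put
\[
a_i=-f(y_i)\ge0,\qquad b_i=Df(y_i),\qquad E=\sum(a_i+|b_i|^2).
\]
From $\langle p,p\rangle=\langle p_0,p_0\rangle$ we get, for each $i$,
\begin{equation}\label{norm}
-2\langle f,p_0\rangle=\langle f,f\rangle=|b_i|^2-2\lambda_fa_i .
\end{equation}
So \eqref{rep} becomes
\begin{equation}\label{fx0}
f(x_0)=-\sum\theta_i\Big((1-h_0)a_i+\frac{h_0}2|b_i|^2\Big)+o(E).
\end{equation}
Let $O_i$ be the reflection in the hyperplane $(x_0-y_i)^\perp$. Every $f\in\mathcal Q$ satisfies
\[
Df(x_0)=O_iDf(y_i)+2\frac{f(x_0)-f(y_i)}{|x_0-y_i|^2}(x_0-y_i),
\]
as one sees from the components along and orthogonal to $x_0-y_i$. Thus $Df(x_0)=O_ib_i+O(E)$, and
\[
0\le f(x_0+\xi)\le-cE+C|\xi|\sqrt E+o(|\xi|^2).
\]
It follows that $E=O(|\xi|^2)$. Evaluating the left side of \eqref{norm} at $y_i$ shows that the normal component $b_i\cdot Dp_0(y_i)$ is $O(|\xi|^2)$. With $\zeta_i=\pi_iO_i\xi$ we conclude from \eqref{fx0} that
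\begin{equation}\label{fx}
f(x_0+\xi)=\sum\theta_i\Big(b_i\cdot\zeta_i-(1-h_0)a_i-\frac{h_0}2|b_i|^2\Big)+o(|\xi|^2).
\end{equation}

Let $\eta_i=(I-h_0\kappa^i)^{-1}\zeta_i$, and let $y$ be the point of $\p\Omega$ near $y_i$ with $\pi_i(y-y_i)=\eta_i$. Then
\[
0\ge p(y)=p_0(y)+f(y)=-\tfrac12(I-\kappa^i)\eta_i\cdot\eta_i-a_i+b_i\cdot\eta_i+o(|\xi|^2).
\]
We insert this bound for $-a_i$ into \eqref{fx} and use $\zeta_i-(1-h_0)\eta_i=h_0(I-\kappa^i)\eta_i$. Up to $o(|\xi|^2)$, the $i$-th bracket in \eqref{fx} is at most
\begin{align*}
&\frac{1-h_0}2(I-\kappa^i)\eta_i\cdot\eta_i+h_0\,b_i\cdot(I-\kappa^i)\eta_i-\frac{h_0}2|b_i|^2\\
&\qquad\le\frac{1-h_0}2(I-\kappa^i)\eta_i\cdot\eta_i+\frac{h_0}2|(I-\kappa^i)\eta_i|^2
=\frac12(I-\mu^i)\zeta_i\cdot\zeta_i .
\end{align*}
Finally $h(x_0+\xi)=h_0+e\cdot\xi-\frac12|\xi|^2+f(x_0+\xi)$. So the lemma holds with $N_i=I-O_i\pi_i(I-\mu^i)\pi_iO_i$.
\end{proof}

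\subsection{Proof of Theorem \ref{barrier}}
Suppose a $C^2$ function touches $-h^{1-1/k}$ from above at $x_0$. By Lemma \ref{expand} its Hessian is at least
\[
\Big(1-\frac1k\Big)h_0^{-\frac1k}\sum\theta_i\Big(N_i+\frac{e\otimes e}{kh_0}\Big).
\]
It suffices to show that each matrix $N_i+\frac{e\otimes e}{kh_0}$ lies in $\Gb_k$. Fix $i$, and let $\kappa_\alpha$ and $\mu_\alpha$ be the eigenvalues of $\kappa^i$ and $\mu^i$. Since $0<1-h_0+h_0\mu_\alpha\le1$,
\[
(1-h_0)\kappa_\alpha=\mu_\alpha-\frac{h_0\mu_\alpha^2}{1-h_0+h_0\mu_\alpha}\le\mu_\alpha-h_0\mu_\alpha^2 .
\]
Lemma \ref{alg} gives $(\mu,\frac1{kh_0})\in\Gb_k$. Because $k\ge2$,
\[
1+\frac{|e|^2}{kh_0}=\frac1{kh_0}+1-\frac2k\ge\frac1{kh_0},
\]
and so $\lambda^*=\big(\mu,1+\frac{|e|^2}{kh_0}\big)\in\Gb_k$.

The largest eigenvalue of $N_i$ is $1$. By Ky Fan's inequalities, the eigenvalue vector of $N_i+\frac{e\otimes e}{kh_0}$ is therefore majorized by $\lambda^*$. Hence it is a convex combination of permutations of $\lambda^*$, and it lies in $\Gb_k$. \qed

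\begin{remark}\label{rem}
Let $k=2$, $n\ge4$, and let part of $\p\Omega$ be minimal with $\sum\kappa_\alpha^3>0$, as on the outer side of a catenoid. The Hessian of $-\sqrt d$ is a positive multiple of the matrix with eigenvalues $\big(\frac{d\kappa_\alpha}{1-d\kappa_\alpha},\frac12\big)$. On this vector $S_2=-\frac12d^3\sum\kappa_\alpha^3+O(d^4)$. So $-\sqrt d$ is not $2$-convex, even near a smooth boundary.
\end{remark}

\section{Estimates for the approximating equation}

In this section $\Omega$ is $(k-1)$-convex, $B_{r_0}\subset\Omega\subset B_{R_0}$, and $u$ is a solution of \eqref{P}. Until Section \ref{secbd}, constants depend only on $n,k,r_0,R_0$ unless stated otherwise.

\subsection{$C^0$ estimates}\label{secC0}
A \emph{supersolution} is a lower semicontinuous function that cannot be touched from below by an admissible function. The comparison principle between $k$-convex functions and supersolutions holds in every bounded open set \cite{HL1}.

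It extends to \eqref{P}. Indeed, let $v$ be $k$-convex and $\tilde v$ a supersolution, both with the behavior at $\p\Omega$ and at $0$ required in \eqref{P}. For $\delta>0$ we have $(1+\delta)v<\tilde v$ near $0$. So $(1+\delta)v\le\tilde v$ in $\Omega\setminus\{0\}$, and hence $v\le\tilde v$.

Let $u_R=G-g(R)$ if $k\le\frac n2$, and $u_R=G/g(R)-1$ if $k>\frac n2$. On $\p B_{r_0/2}$ we have $h\ge\frac{r_0}4$, so $-Ah^{1-1/k}<u_{R_0}$ there for some $A=A(n,k,r_0,R_0)$. Define
\[
\underline u=\begin{cases}u_{R_0}&\text{in }B_{r_0/2},\\ \max\{u_{R_0},-Ah^{1-\frac1k}\}&\text{in }\Omega\setminus B_{r_0/2},\end{cases}
\qquad \overline u=\min\{u_{r_0},0\}.
\]
By Theorem \ref{barrier}, $\underline u$ is $k$-convex, and $\overline u$ is a supersolution. Both have the required behavior at $\p\Omega$ and at $0$. Hence $\underline u\le u\le\overline u$. Together with the strong maximum principle for subharmonic functions, this gives
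\begin{equation}\label{C0}
u_{R_0}\le u\le u_{r_0}\ \text{ in }\Omega\setminus\{0\},\qquad 0<-u\le Cd^{1-\frac1k}\ \text{ in }\Omega\setminus B_{r_0/2}.
\end{equation}

\subsection{The approximating equation and gradient estimates}
For a constant $\ve>0$ we consider smooth admissible solutions of
\begin{equation}\label{eps}
S_k(D^2w)=\ve .
\end{equation}
We write $L=S_k^{ij}(D^2w)\p_{ij}$. Then $Lw=k\ve$, $Lw_i=0$ and, by concavity, $L\Delta w\ge0$. We quote three results.

\begin{enumerate}[(A)]
\item (Guan \cite{G1,G2}.) Let $D$ be a smooth bounded open set, and let $\underline w\in C^\infty(\overline D)$ be admissible with $S_k(D^2\underline w)\ge\ve$. Then \eqref{eps} has an admissible solution $w\in C^\infty(\overline D)$ with $w=\underline w$ on $\p D$.
\item (Trudinger \cite{Tr}, Chou--Wang \cite{CW}.) An admissible solution of \eqref{eps} in $B_r(x)$ satisfies $|Dw(x)|\le C(n,k)r^{-1}\operatorname{osc}_{B_r(x)}w$.
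\item (Savin \cite{Sa}.) Let $X_0$ range over a compact subset of $\p\Gamma_k$ on which $(S_k^{ij})>0$. There are $\delta_0,C>0$ such that every admissible solution of \eqref{eps} in $B_1$ with $\ve\le\delta_0$ and $|w-\frac12X_0x\cdot x|\le\delta_0$ satisfies $|D^2w(0)|\le C$.
\end{enumerate}

Statement (C) is Savin's small perturbation theorem for the operator that assigns to $X$ the largest root $t$ of $S_k(X-tI)=\ve$. This operator is degenerate elliptic everywhere. Near $(X,\ve)=(X_0,0)$ it is smooth in both variables and uniformly elliptic.

If $D\Subset\Omega\setminus\{0\}$ in (A), the comparison principle gives
\begin{equation}\label{stab}
w\ge\underline w,\qquad |w-u|\le\max_{\p D}|\underline w-u|+C\ve^{\frac1k}.
\end{equation}
Exhaust $\Omega\setminus\{0\}$ by smooth open sets, and take for $\underline w$ a mollification of $u$ plus a small multiple of $|x|^2$. We obtain solutions $w^j$ of \eqref{eps} with $\ve_j\to0$ and $w^j\to u$ locally uniformly. By (B) and \eqref{C0}, on any compact subset of $\Omega\setminus\{0\}$ and for large $j$,
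\begin{equation}\label{C1}
|Dw^j|\le C|x|^{1-\frac nk}\ \text{ in }B_{r_0/2},\qquad |Dw^j|\le Cd^{-\frac1k}\ \text{ outside }B_{r_0/2}.
\end{equation}
The same bounds hold for $u$.

\subsection{Second order estimates near the pole}
The blow-up argument below is a uniform version of the uniqueness of tangents proved by Harvey--Lawson \cite{HL2}.

\begin{proposition}\label{pole}
There is $r_1\in[C^{-1},\frac{r_0}2]$ such that $|D^2w^j|\le C|x|^{-\frac nk}$ on any compact subset of $\overline B_{r_1}\setminus\{0\}$, for large $j$.
\end{proposition}

\begin{proof}
Comparison with the functions $aG+b$ shows that $M(s)=\max_{\p B_s}u$ is a convex function of $g(s)$ for $0<s<r_0$. Its right slope $\Theta(s)$ is nondecreasing. By \eqref{C0}, $C^{-1}\le\Theta\le C$ on $(0,\frac{r_0}2]$.

Call $s\le\frac{r_0}4$ \emph{$\delta$-good} if $\Theta(2s)-\Theta(\frac s2)\le\delta$. Since $\Theta$ is monotone and bounded, there is $\Lambda=\Lambda(\delta,n,k,r_0,R_0)$ such that each interval $[t/\Lambda,t]$ with $t\le\frac{r_0}2$ contains a $\delta$-good radius. For such a radius consider, in $\frac12<|x|<2$,
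\[
z(x)=s^{\frac nk-2}\big(u(sx)-M(s)\big)-\Theta(s)\big(G(x)-g(1)\big).
\]
Then $z\le C\delta$, $|Dz|\le C$, and $z$ vanishes at some point of $\p B_1$. Also $S_k^{ij}(D^2G)z_{ij}\ge0$ in the viscosity sense.

The eigenvalues of $D^2G$ are a positive multiple of $(1,\dots,1,-\frac{n-k}k)$. As $k<n$, this linear operator is uniformly elliptic in the annulus. By compactness and the strong maximum principle, $\sup|z|\to0$ as $\delta\to0$, at a rate depending only on $n,k,r_0,R_0$.

Now apply (C) to $s^{\frac nk-2}w^j(sx)$ in balls of a small fixed radius centered on $\p B_1$, after subtracting an affine function and rescaling. For a fixed small $\delta$ we get $|D^2w^j|\le Cs^{-\frac nk}$ on $\p B_s$, for each $\delta$-good $s$ and large $j$.

Let $r_1\in[\frac{r_0}{2\Lambda},\frac{r_0}2]$ be good. Given $0<|x|\le r_1$, choose a good $s\in[|x|/\Lambda,|x|]$. Since $L\Delta w^j\ge0$ and $|D^2w^j|\le\Delta w^j$, the maximum principle in $B_{r_1}\setminus B_s$ finishes the proof.
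\end{proof}

\subsection{A weighted interior second order estimate}
The next lemma refines the estimate of Chou--Wang \cite{CW}. As in Ma--Zhang \cite{MZ}, the gradient in the test function carries a weight. This allows the gradient to blow up at the boundary and leads to the exact exponent in \eqref{estbd}.

\begin{lemma}\label{pog}
Let $U$ be a bounded open set and $w\in C^\infty(\overline U)$ an admissible solution of \eqref{eps}. Let $\zeta\in C^2(\overline U)$ be $k$-convex with $v=\zeta-w>0$ in $U$. If $\beta>1$, $K>0$ and $v^{\beta-1}(|Dw|^2+|Dv|^2)\le K$, then
\[
\sup_Uv^\beta|D^2w|\le C(n,k,\beta)\Big(K+\sup_{\p U}v^\beta|D^2w|\Big).
\]
\end{lemma}

\begin{proof}
Let $P=v^{\beta-1}|Dw|^2$, and let $\tau\in(0,1)$ be chosen below. We may assume that
\[
\Psi=\log w_{\xi\xi}+\beta\log v-\tau\log(2K-P),\qquad|\xi|=1,
\]
attains its maximum at an interior point, with $\xi=e_1$ and $D^2w=\operatorname{diag}(\lambda_i)$ there. Put
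\[
F^i=S_{k-1}(\lambda|i)\ge F^1,\qquad W=\sum F^i\lambda_i^2\ge\tfrac kn\ve\lambda_1,
\]
\[
\ell_i=\frac{w_{11i}}{\lambda_1},\qquad s_i=\frac{v_i}v,\qquad p_i=\frac{\tau P_i}{2K-P}.
\]
The first order condition is $\ell_i+\beta s_i+p_i=0$. Since $Lv\ge-k\ve$,
\begin{align*}
LP&=v^{\beta-1}\Big(2W+4(\beta-1)\sum F^is_iw_i\lambda_i\Big)+(\beta-1)P\Big((\beta-2)\sum F^is_i^2+\frac{Lv}v\Big)\\
&\ge v^{\beta-1}W-C_0K\Big(\sum F^is_i^2+\frac\ve v\Big),
\end{align*}
with $C_0=C_0(k,\beta)$. Differentiating \eqref{eps} twice and using concavity, we get $Lw_{11}\ge2\sum_{i>1}S_{k-2}(\lambda|1i)w_{11i}^2$. Therefore
\begin{equation}\label{LPsi}
\begin{split}
0\ge L\Psi\ge{}&2\lambda_1\sum_{i>1}S_{k-2}(\lambda|1i)\ell_i^2-\sum F^i\Big(\ell_i^2+(\beta+C_0\tau)s_i^2-\frac{p_i^2}\tau\Big)\\
&+\frac{\tau}{2K}v^{\beta-1}W-\frac{C\ve}v .
\end{split}
\end{equation}
As $\beta>1$, we can fix $\theta\in(0,\frac12)$ and then $\tau$ so that
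\[
(1-2\theta)(1-\theta)\beta^2\ge\beta+C_0\tau,\qquad \tau^{-1}\ge\theta^{-1}+4 .
\]

Suppose $|\lambda_i|<\theta\lambda_1$. The identity $(\lambda_1-\lambda_i)S_{k-2}(\lambda|1i)=F^i-F^1$ gives
\[
2\lambda_1S_{k-2}(\lambda|1i)-F^i\ge(1-2\theta)F^i-2F^1 .
\]
We also have $(1-\theta)\beta^2s_i^2-\theta^{-1}p_i^2\le\ell_i^2\le2\beta^2s_i^2+2p_i^2$. So the terms with index $i$ in the first line of \eqref{LPsi} add up to at least $-CF^1s_i^2$. If $|\lambda_i|\ge\theta\lambda_1$, they add up to at least $-CF^is_i^2$.

In both cases the sum is at least $-CW\lambda_1^{-2}s_i^2$, and $s_i^2\le Kv^{-\beta-1}$. Dividing \eqref{LPsi} by $v^{\beta-1}W/K$, we find
\[
\frac\tau2\le C\Big(\frac K{v^\beta\lambda_1}\Big)^2+C\frac K{v^\beta\lambda_1}.
\]
Thus $v^\beta\lambda_1\le CK$ at the maximum point. Since $|D^2w|\le n\lambda_1$ everywhere, the lemma follows.
\end{proof}

\subsection{Second order estimates on the boundary}\label{secbd}
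Now assume the hypotheses of Theorem \ref{dini}. Constants may depend on $\Omega$ and $x_0$, but not on the approximation.

\subsubsection{The local approximating problem}
Near $x_0$ write $\Omega=\{\rho<0\}$ with $\rho\in C^{2,\omega}$ and $D\rho\neq0$. Replacing $\rho$ by a large multiple of $e^{t\rho}-1$ with $t$ large, we have $D^2\rho-4I\in\Gamma_k$ in a closed ball around $x_0$ that avoids the pole.

Let $\chi\ge0$ be smooth with $|D^2\chi|\le1$, zero near $x_0$ and positive on the boundary of this ball. Comparison gives $u\ge A(\rho-\chi)$ for large $A\ge1$. We rename $A\rho$ as $\rho$. Then for some small $r$, in a neighborhood of $\overline B_{4r}(x_0)$,
\[
D^2\rho-4I\in\Gamma_k,\qquad\text{and}\qquad\rho\le u\ \text{ in }\Omega .
\]

Mollifying $\rho$ and adding small constants, we get smooth $\rho^j>\rho$ that tend to $\rho$ in $C^2$ and are bounded in $C^{2,\omega}$. Choose smooth open sets $D_j$ with
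\[
\{\rho^j<0\}\cap B_{3r}(x_0)\subset D_j\subset\{\rho^j<0\}\cap B_{4r}(x_0).
\]
Then $D_j\Subset\Omega$. Let $u^j$ be smooth, admissible and negative on $\overline D_j$, with $|u^j-u|\le\frac1j$. Apply (A), with $\ve_j\to0$, to a regularized maximum of $\rho^j$ and $u^j$ whose regularization parameter is much smaller than $\frac1j\min|u^j|$. By \eqref{stab} the solutions $\tilde w^j$ satisfy
\[
\rho^j\le\tilde w^j\le0,\qquad \sup_{D_j}|\tilde w^j-u|\to0 .
\]

\begin{proposition}\label{bd}
There are $r',C>0$ such that $|D^2\tilde w^j|\le C$ in $D_j\cap B_{r'}(x_0)$ for large $j$.
\end{proposition}

The proof occupies the rest of this section. We write $w,\rho,D$ for $\tilde w^j,\rho^j,D_j$, and put $\Sigma=\{\rho=0\}\cap B_{2r}(x_0)$. By (B), $|Dw|\le C$ in $D\cap B_{2r}(x_0)$. On $\Sigma$ we have
\[
Dw=qD\rho,\qquad c_0\le q\le1 .
\]
The lower bound $c_0>0$ comes from Hopf's lemma, since $w$ is subharmonic and converges to $u<0$.

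\subsubsection{Tangential and double normal derivatives}
On $\Sigma$ let $n$ denote the inner normal direction and $\alpha,\alpha'$ tangential directions. The matrix $(w_{\alpha\alpha'})=q(\rho_{\alpha\alpha'})$ stays in a compact subset of $\Gamma_{k-1}$. Put $m(x)=1+(\sum_\alpha w_{\alpha n}^2)^{1/2}$. Solving \eqref{eps} for $w_{nn}$ gives
\begin{equation}\label{nn}
|D^2w(x)|\le Cm(x)^2\quad\text{on }\Sigma .
\end{equation}

Apply Lemma \ref{pog} with $\beta=3$, $\zeta=\rho+r^2-|x-x_0|^2$ and $U=D\cap\{v>0\}$. Since $w\ge\rho$, we have $U\subset B_r(x_0)$. Since $w\le0$, we have $v\ge\frac{r^2}2$ in $\overline D\cap B_{r'}(x_0)$ for a fixed $r'$. Let $z$ maximize $v^3m^2$ on $\Sigma\cap\overline U$, and write $m=m(z)$. Then $v(z)^3m^2\ge c$, and by \eqref{nn}
\[
v^3|D^2w|\le Cv(z)^3m^2\quad\text{in }U .
\]
So it suffices to bound $m$.

We may assume that $m$ is large. The function $v$ is uniformly Lipschitz and $v(z)\ge cm^{-2/3}$. Hence $v\ge\frac12v(z)$ in $\overline D\cap B_{2/m}(z)$, and so
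\begin{equation}\label{loc}
|D^2w|\le Cm^2\ \text{ in }D\cap B_{2/m}(z),\qquad m(x)\le3m\ \text{ on }\Sigma\cap B_{2/m}(z).
\end{equation}

\subsubsection{Tangential-normal derivatives}
Take principal coordinates at $z$, with $z$ as the origin and $e_n$ as the inner normal. We need one barrier for each scale $s$. For $s\le\frac1m$, the bound \eqref{loc} lets us improve the usual slope $s^{-2}$ to $m/s$.

\begin{lemma}\label{scale}
For $0<s\le r$ there is a smooth function $\Phi_s\ge0$ on $\overline{D\cap B_r}$ such that $L\Phi_s\le0$, $\Phi_s=1$ where $|x|\ge s$, and
\[
\Phi_s(te_n)\le Ct\min\Big\{\frac1{s^2},\frac ms\Big\}.
\]
\end{lemma}

\begin{proof}
If $s>\frac1m$, put $V_s=D\cap B_s$ and $q_s=1$.

If $s\le\frac1m$, put $V_s=D\cap B_s\cap\{|\rho|<\frac sm\}$. The function $w-q(0)\rho$ vanishes on $\Sigma$, and its gradient vanishes at the origin. By \eqref{loc}, this gradient is at most $Cms$ on $\Sigma\cap B_{2s}$. Taylor's formula along the normals and \eqref{loc} give
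\[
|w-q(0)\rho|\le C\big(ms|\rho|+m^2\rho^2\big)\le C_1ms|\rho|\quad\text{in }V_s .
\]
Put $q_s=q(0)+(C_1+1)ms$. Then $ms|\rho|\le w-q_s\rho\le Cms|\rho|$ in $V_s$.

In both cases let $b=|x|^2+c_0^{-1}(w-q_s\rho)$. Then $b\ge0$ in $V_s$ and $b\ge s^2$ on $\p V_s\cap D$. Write $\mathcal F=\sum S_k^{ii}(D^2w)$. We have $L\rho\ge4\mathcal F$, and $k\ve\le C\ve^{1/k}\mathcal F$ by Maclaurin's inequality. Since $q_s\ge c_0$, it follows that $Lb\le0$ for small $\ve$.

Fix a smooth concave nondecreasing function $\psi$ with $\psi(0)=0$ and $\psi=1$ on $[\frac12,\infty)$. Let $\Phi_s=\psi(b/s^2)$ in $\overline V_s$ and $\Phi_s=1$ elsewhere. Then $\Phi_s$ is smooth and $L\Phi_s\le0$.

If $te_n\in V_s$, then $b(te_n)\le Ct$ in the first case and $b(te_n)\le Cmst$ in the second. If $te_n\notin V_s$, then $t\ge s$ in the first case and $t\ge cs/m$ in the second. The last assertion follows.
\end{proof}

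As in \cite{CNS}, let $T=\p_\alpha+\kappa_\alpha(x_\alpha\p_n-x_n\p_\alpha)$, where $\kappa_\alpha$ is a principal curvature at the origin. This field generates rigid motions, so $L(Tw)=0$. The hypersurface $\Sigma$ is a graph $x_n=f(x')$ with $f_\alpha=\kappa_\alpha x_\alpha+O(|x|\omega(|x|))$, and $w_\alpha=-w_nf_\alpha$ on it. Hence
\[
|Tw|\le C|x|\,\omega(|x|)\ \text{ on }\Sigma\cap B_r,\qquad |Tw|\le C\ \text{ in }D\cap B_r .
\]
Let $s_l=2^{-l}r$. For every $N$, on $\p(D\cap B_r)$ we therefore have
\[
|Tw|\le C\sum_{l=0}^Ns_l\,\omega(s_l)\Phi_{s_l}+Cs_N\omega(s_N).
\]
By the maximum principle this holds in $D\cap B_r$. Let $N\to\infty$, evaluate at $te_n$, divide by $t$ and let $t\to0$. This bounds $|w_{\alpha n}(0)|$. After division by $m$ we obtain
\[
1\le\frac1m+C\sum_{l=0}^\infty\omega(s_l)\min\Big\{\frac1{ms_l},1\Big\}.
\]
The Dini condition means that $\sum\omega(s_l)<\infty$. By dominated convergence the right side tends to $0$ as $m\to\infty$. So $m\le C$, and Proposition \ref{bd} is proved. \qed

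\section{Proof of Theorem \ref{main} and Theorem \ref{dini}}

\subsection{Necessity of $(k-1)$-convexity}
Suppose $u$ solves \eqref{P}. It is subharmonic and negative near $0$, so $u<0$ in $\Omega\setminus\{0\}$. Let $y$ and $\varphi$ be as in Definition \ref{def}, and put $\tilde\varphi=\varphi-\epsilon|x-y|^2$. For small $r$,
\[
\{\tilde\varphi\ge0\}\cap\overline B_r(y)\subset\Omega\cup\{y\}.
\]
Consider $u+\delta\log\tilde\varphi$ on $\{\tilde\varphi>0\}\cap\overline B_r(y)$. As $\delta\to0$ its supremum tends to $0$, while on $\p B_r(y)$ it stays below a negative constant. So for small $\delta$ it has an interior maximum.

At that point $-D^2\log\tilde\varphi\in\Gb_k$. Hence the restriction of $-D^2\tilde\varphi$ to $(D\tilde\varphi)^\perp$ lies in $\Gb_{k-1}$. Letting $r\to0$ and then $\epsilon\to0$ shows that $\Omega$ is $(k-1)$-convex.

\subsection{Uniqueness and existence}
Uniqueness follows from the comparison principle in Section \ref{secC0}. Let $\Omega$ be $(k-1)$-convex. The functions $\underline u\le\overline u$ of that section were constructed without reference to a solution. Let $u$ be the supremum of all $k$-convex functions between them. By Perron's method \cite{CIL,HL1}, the upper semicontinuous envelope of $u$ is $k$-convex and the lower one is a supersolution. Both lie between $\underline u$ and $\overline u$, so they coincide by comparison. Thus $u$ solves \eqref{P}.

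\subsection{$C^{1,1}$ estimates}
The bounds for $u$ and $Du$ are \eqref{C0} and \eqref{C1}. They imply the H\"older estimate for nearby points $x,y$: use \eqref{C0} if $|x-y|\ge\frac12d(x)$, and \eqref{C1} otherwise. Proposition \ref{pole} gives the Hessian bound in $B_{r_1}\setminus\{0\}$.

Fix $\delta>0$. We apply Lemma \ref{pog} to $w^j$ with
\[
\beta=\frac{k+1}{k-1},\qquad\zeta=-\delta,\qquad U=\Big(\{w^j<-\delta\}\cap\{u<-\tfrac\delta2\}\Big)\setminus\overline B_{r_1}.
\]
For large $j$ we have $|w^j-u|<\frac\delta2$ on the compact set $\{u\le-\frac\delta2\}\setminus B_{r_1}$. So $v\le|u|$ in $U$, and $v=0$ on $\p U\setminus\p B_{r_1}$. By \eqref{C0} and \eqref{C1},
\[
v^{\beta-1}|Dw^j|^2\le C\big(d^{1-\frac1k}\big)^{\frac2{k-1}}d^{-\frac2k}=C .
\]
Lemma \ref{pog} and Proposition \ref{pole} give $(-\delta-w^j)^\beta|D^2w^j|\le C$ in $U$. Letting $j\to\infty$ and then $\delta\to0$, we get $|u|^\beta|D^2u|\le C$ in $\Omega\setminus B_{r_1}$. Since $|u|\ge C^{-1}$ in $B_{r_0/2}$ by \eqref{C0}, this completes \eqref{estpole} and \eqref{estbd}. Theorem \ref{main} is proved.

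Letting $j\to\infty$ in Proposition \ref{bd} gives the local statement of Theorem \ref{dini}. The global statement follows from the compactness of $\p\Omega$ and Theorem \ref{main}. \qed

\section{Sharpness of the results}

\subsection{Proof of Theorem \ref{sharp} (i)}
The domain will have a long piece of a generalized catenoid in its boundary. This piece plays the role of the annulus in the worm domain of Diederich--Forn\ae ss \cite{DF2}.

\emph{Step 1: the hypersurface.} Write $x=(y,z,x'')\in\R^k\times\R\times\R^{n-k-1}$. Let $r(z)$ solve
\[
(k-1)rr''=1+r'^2,\qquad r(0)=1,\quad r'(0)=0 .
\]
Then $1+r'^2=r^{2/(k-1)}$, so $r$ exists on $\R$. Put $E=\{|y|<r(z)\}$ and $\Sigma=\p E$. With $a=r^{-k/(k-1)}$, the principal curvatures $\kappa$ of $\Sigma$ are $a$ with multiplicity $k-1$, the curvature $-\frac a{k-1}$ of the profile curve, and zeros. Hence
\[
S_j(\kappa)>0\ \ (j\le k-2),\qquad S_{k-1}(\kappa)=0,\qquad b:=-kS_k(\kappa)>0 .
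\]
The Newton tensor $P=\operatorname{diag}(S_{k-2}(\kappa|\alpha))$ is positive definite, and it is divergence free by the Codazzi equations. Its eigenvalue along the profile curve is $(k-1)a^{k-2}$.

In this proof $d$ is the signed distance to $\Sigma$, positive in $E$. Near a compact part of $\Sigma$, its level sets have curvatures $\mu_\alpha=\kappa_\alpha/(1-d\kappa_\alpha)$. Since $\sum P_\alpha\kappa_\alpha^2=b$, for small $d>0$ we have $\mu\in\Gamma_{k-1}$ and
\begin{equation}\label{ell}
S_{k-1}(\mu)=bd+O(d^2),\qquad \ell:=-\frac{S_k(\mu)}{S_{k-1}(\mu)}=\frac1{kd}+O(1).
\end{equation}

\emph{Step 2: a function on $\Sigma$.} Put $\Lambda=k\gamma(\gamma-1+\frac1k)>0$. We claim that
\[
\inf_{\phi\in C_c^\infty(\Sigma)\setminus\{0\}}\frac{\int_\Sigma P\nabla\phi\cdot\nabla\phi}{\int_\Sigma b\phi^2}=0 .
\]
Let $s$ be arclength on the profile curve, and take $\phi=\phi_0(s)\eta(x''/N)$ with a cutoff function $\eta$. As $N\to\infty$, the quotient tends to a constant multiple of
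\[
\int r^{\frac1{k-1}}\phi_0'^2\,ds\Big/\int b\,r^{k-1}\phi_0^2\,ds .
\]
Since $1\le r\le1+|s|$, logarithmic cutoff functions $\phi_0$ make this arbitrarily small. The claim follows.

So there is a smooth bounded domain $V\subset\Sigma$ in which the first Dirichlet eigenvalue of $-\operatorname{div}(P\nabla\phi_1)=\Lambda_1b\phi_1$ satisfies $\Lambda_1<\Lambda$. Take $\phi_1>0$, and let $\operatorname{div}(P\nabla\phi_2)=1$ in $V$ with $\phi_2=0$ on $\p V$. By Hopf's lemma $|\phi_2|\le C\phi_1$. For small $\epsilon>0$ the function $\phi=\phi_1+\epsilon\phi_2$ is positive in $V$, vanishes on $\p V$, and satisfies
\begin{equation}\label{phi}
P^{\alpha\alpha'}\nabla_{\alpha\alpha'}\phi+\Lambda b\phi\ge\epsilon\quad\text{in }\overline V .
\end{equation}

\emph{Step 3: the domain.} Choose $R$ with $\overline V\subset B_R$. The Hessian of $-d^{1/4}$ has eigenvalues proportional to $(\mu,\frac3{4d})$. By \eqref{ell} it lies in $\Gamma_k$ near $\Sigma\cap\overline B_{R+1}$. Composing with a convex nondecreasing function, we get a smooth, bounded, negative $k$-convex function $\varrho$ in $E\cap B_{R+1}$ that equals $-d^{1/4}$ near $\Sigma$.

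Let $\chi=e^{-1/(|x|-R)}$ for $|x|>R$ and $\chi=0$ otherwise. This function is convex in $B_{R+1/2}$. Let $A$ be a large regular value of $-\varrho/\chi$, and let $\Omega$ be the component containing $0$ of
\[
\{x\in E\cap B_{R+1/2}:\ \varrho+A\chi<0\}.
\]
Then $E\cap B_R\subset\Omega\Subset B_{R+1/2}$. Near $\Sigma\cap\overline B_R$ the domain is $\{d>(A\chi)^4\}$. The rest of $\p\Omega$ is a regular level set of the $k$-convex function $\varrho+A\chi$. So $\Omega$ is smooth and $(k-1)$-convex.

\emph{Step 4: the lower bound.} Extend $\phi$ constantly along the normals, and let $U$ be the collar $\{0<d<d_0\}$ over $V$. The matrix $X=-D^2d+\ell\,Dd\otimes Dd$ has eigenvalues $(\mu,\ell)\in\p\Gamma_k$. So $u$ is a viscosity subsolution of $\mathcal L=S_k^{ij}(X)\p_{ij}$.

In a principal frame $\mathcal L$ is diagonal. Its normal coefficient is $S_{k-1}(\mu)$, and its tangential coefficients are $\frac{P_\alpha}{kd}+O(1)$. Euler's identity gives $\mathcal Ld=\ell S_{k-1}(\mu)$. By \eqref{ell} and \eqref{phi}, if $d_0$ is small,
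\[
\mathcal L(d^\gamma\phi)=\frac{d^{\gamma-1}}k\Big(P^{\alpha\alpha'}\nabla_{\alpha\alpha'}\phi+\Lambda b\phi+O(d)\Big)>0\quad\text{in }U .
\]
Hence $u+cd^\gamma\phi$ has no local maximum in $U$ for $c>0$. It is nonpositive on $\p U$ when $c$ is small. Therefore $-u\ge cd^\gamma\phi$ in $U$.

Since $\gamma>1-\frac1k$ is arbitrary, the first exponent in \eqref{estbd} is optimal. Integration along a normal shows that the second is optimal too. Finally let $0<\beta<\frac{k+1}{k-1}$. Choose $\gamma\in(1-\frac1k,1)$ and $\sigma$ with $\max\{1,\gamma\beta\}<\sigma<2-\gamma$. Suppose that $|D^2u|\le C|u|^{-\beta}$ near the boundary of the corresponding domain. Then $|u''|\le Cd^{-\sigma}$ along a normal over $V$. Two integrations give $|u|\le Cd^{2-\sigma}$, which contradicts $-u\ge cd^\gamma$. \qed

\subsection{Proof of Theorem \ref{sharp} (ii)}
Replace $\omega(s)$ by a smooth average of $\omega(ts)$ over $t\in[1,2]$. This changes $\omega$ by a factor of at most $2$ and gives $|s^j\omega^{(j)}(s)|\le C_j\omega(s)$. Then
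\[
f(x')=\tfrac12|x'|^2+x_1|x'|\,\omega(|x'|)
\]
is of class $C^{2,\omega}$, and $D^2f(0)=I$. We now place the origin on the boundary. Let $\Omega\subset\{x_n>0\}$ be a bounded uniformly convex $C^{2,\omega}$ domain that equals $\{x_n>f(x')\}$ near the origin. The pole may be any point of $\Omega$. Let $U=\Omega\cap B_\delta$ with $\delta$ small, and suppose that $u\in C^{1,1}(\overline U)$.

Put $T=\p_1+x_1\p_n-x_n\p_1$. Then $Tu(0)=0$. On the graph, $-u_n\ge c$ by Hopf's lemma, and so
\[
Tu=-u_n\big((1-x_n)f_1-x_1\big)\ge c|x|\,\omega(|x|).
\]

We use a barrier of the kind familiar from the Dini condition in Hopf's lemma:
\[
\psi(x)=\int_0^{|x|}\omega(t)\,dt+\epsilon x_nJ(|x|),\qquad J(s)=\int_s^1\frac{\omega(t)}t\,dt .
\]
The Hessian of the first term is at least $\frac{\omega(|x|)}{|x|}$ times a projection of rank $n-1$. Such a projection lies in the open cone $\Gamma_k$, because $k<n$. The Hessian of the second term is $O(\epsilon\frac{\omega(|x|)}{|x|})$. So $\psi$ is $k$-convex in $U$ for small $\epsilon$.

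Concavity of $\omega$ gives $J(s)\le\omega(s)/s$, so $\psi\le C|x|\omega(|x|)$ on the graph. Also $x_n\ge c$ on $\overline\Omega\cap\p B_\delta$. Hence there are $c_1,C_1>0$ such that
\[
\tilde\psi:=c_1\psi-C_1x_n\le Tu\quad\text{on }\p U .
\]

Let $R_t$ be the rigid motions generated by $T$, and let $U'\Subset U$. For small $t>0$, the function $u+t\tilde\psi$ is $k$-convex in $U'$ and $u\circ R_t$ is a solution there. So $\tilde\psi-t^{-1}(u\circ R_t-u)$ attains its maximum over $\overline{U'}$ on $\p U'$. Letting $t\to0$ and then $U'\uparrow U$, we obtain $\tilde\psi\le Tu$ in $U$. Thus
\[
\frac{Tu(te_n)-Tu(0)}t\ge c_1\epsilon J(t)-C_1\longrightarrow\infty\quad\text{as }t\to0,
\]
because $\omega$ is not Dini. This contradicts $u\in C^{1,1}(\overline U)$. \qed

\end{document}
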